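# Ramsey properties of permutations: infinite copies and colourings of pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böttcher and Foniok proved that the age of every countable homogeneous permutation is a Ramsey class, so that there are five infinite Ramsey classes of permutations with joint embedding. We strengthen both statements. For every countable homogeneous structure consisting of finitely many linear orders, we prove a Ramsey theorem for Borel colourings of finite or infinite substructures and determine all big Ramsey degrees exactly. We also classify the permutation classes that are Ramsey for colourings of points and pairs: exactly ten are infinite and have joint embedding.

## 1. Introduction

A *permutation* is a nonempty set with two linear orders, $<_0$ (left to right) and $<_1$ (bottom to top). A *permutation structure* is a set with finitely many linear orders. A *permutation class* is a nonempty class of finite permutations closed under isomorphism and substructures. We write $\operatorname{Av}(\pi,\dots)$ for the class avoiding the listed patterns.

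The arrow $C\to(B)^A_r$ means that every $r$-colouring of the copies of $A$ in $C$ is constant within some copy of $B$. A class is *$k$-Ramsey* if, for all $r$ and all members $A,B$ with $|A|\le k$, it contains such a $C$. It is *Ramsey* if it is $k$-Ramsey for all $k$.

The *big Ramsey degree* $T(A,M)$ is the least $t$ with the following property: for every finite colouring of $\operatorname{Emb}(A,M)$, there is $h\in\operatorname{Emb}(M,M)$ such that $h\circ\operatorname{Emb}(A,M)$ has at most $t$ colours. For finite permutation structures, embeddings correspond bijectively to copies. Spaces of embeddings carry the topology of pointwise convergence.

### Previous results

Cameron [7] classified the homogeneous permutations, and Böttcher and Foniok [4] proved that their ages are Ramsey; see also Sokić [19] and Bodirsky [2]. Braunfeld and Simon [6] classified all homogeneous permutation structures. Their ages are Ramsey by a theorem of Braunfeld [5].

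Exact big Ramsey degrees were found by Devlin [9] for $(\mathbb Q,<)$, and by Coulson, Dobrinen and Patel [8] for $\mathbb Q$ with nested convex equivalence relations. Finiteness is known for the generic permutation (Hubička [12]; see also [16]) and for generic lattice-valued ultrametric spaces [1]. Ramsey theorems for colourings of infinite substructures appear in [10, 11]. To my knowledge, neither the exact degrees nor a theorem of the latter kind attaining them was known even for the generic permutation.

Jelínek and Valtr [15] observed that the five classes of Böttcher and Foniok are the only infinite 3-Ramsey permutation classes with joint embedding. Jelínek and Opler [14] remark that very little is known about amalgamation over one or two points. I know of no earlier classification, or finiteness result, for 2-Ramsey classes.

### New results

**Theorem A.** *Every countably infinite homogeneous permutation structure $M$ has an expansion $M^*$, by finitely many relations of arity at most four, with the following properties.*

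1. *Every copy of $M$ in $M$ contains a copy of $M^*$.*
2. *Let $X^*$ be a finite or infinite substructure of $M^*$. For every finite Borel colouring of $\operatorname{Emb}(X^*,M^*)$, there is $h\in\operatorname{Emb}(M^*,M^*)$ such that $h\circ\operatorname{Emb}(X^*,M^*)$ is monochromatic.*
3. *For every finite $A\subseteq M$, the degree $T(A,M)$ is the number of linear extensions of the finite poset $D(A)$ defined in Section 3.*

In particular, $M^*$ is a big Ramsey structure in the sense of Zucker [20]. Theorem A implies the finite Ramsey theorems for homogeneous permutation structures quoted above (Corollary 7).

For $d$ independent generic orders, $D(A)$ is easy to describe. Its elements are the points of $A$ and the gaps between consecutive points in each order. Each gap lies below its two endpoints.

Write $\mathrm{Sep}=\operatorname{Av}(2413,3142)$ for the *separable* permutations. These are the permutations generated from the one-point permutation $1$ by direct sums $\oplus$ and skew sums $\ominus$.

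**Theorem B.** *The infinite 2-Ramsey permutation classes with joint embedding are exactly the five Ramsey classes*
$$\operatorname{Av}(21),\quad \operatorname{Av}(12),\quad \operatorname{Av}(231,312),\quad \operatorname{Av}(132,213),\quad \text{all permutations},$$
*and the five further classes*
$$\operatorname{Av}(132),\quad \operatorname{Av}(213),\quad \operatorname{Av}(231),\quad \operatorname{Av}(312),\quad \mathrm{Sep}.$$
*An arbitrary permutation class is 2-Ramsey if and only if it is $\{1\}$ or a union of some of these ten classes.*

Sections 3–5 prove Theorem A. Section 6 proves Theorem B and can be read directly after Section 2.

## 2. Milliken's theorem

Let $W$ be the set of finite words over a finite alphabet $\{0,1,\dots\}$. Positions in words are numbered from $0$. A *strong embedding with levels* $\ell_0<\ell_1<\cdots$ is a map $\varphi:W\to W$ such that $|\varphi(s)|=\ell_{|s|}$ and $\varphi(s)a$ is a prefix of $\varphi(sa)$, for every word $s$ and letter $a$.

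Such maps preserve the prefix relation and the letters at which two words first differ. They therefore preserve lexicographic orders.

For a finite set $N$, let $\mathcal S_N$ be the space of $N$-tuples of strong embeddings with a common sequence of levels. Tuples are composed coordinatewise. Their images are exactly the tuples of infinite strong subtrees with a common level set, so Milliken's theorem takes the following form.

**Theorem (Milliken [17]).** *For every finite Borel colouring of $\mathcal S_N$, there is $\psi\in\mathcal S_N$ such that $\psi\circ\mathcal S_N$ is monochromatic.*

Applying this theorem through codings by words goes back to Laver and Devlin [9]; see [13] for the general method. We use the following form of the standard envelope argument.

**Lemma 1.** *Let $\ell_0<\ell_1<\cdots$, and let $(s_\alpha,t_\alpha)$ be a nonempty family of pairs of words. Suppose that:*

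1. *$|t_\alpha|=\ell_{|s_\alpha|}$, and $t_\alpha(\ell_n)=s_\alpha(n)$ for all $n<|s_\alpha|$;*
2. *if neither of $t_\alpha,t_\beta$ is a prefix of the other, they first differ at one of the positions $\ell_n$.*

*Then some strong embedding with these levels maps each $s_\alpha$ to $t_\alpha$.*

*Proof.* If $s$ is the prefix of $s_\alpha$ of length $n$, let $\varphi(s)$ be the prefix of $t_\alpha$ of length $\ell_n$. This is independent of $\alpha$. Indeed, two different candidates would first differ at some $\ell_m$ with $m<n$, whereas both have the letter $s(m)$ there. By condition 1, $\varphi$ has the required properties on the set of these prefixes. Extend it to the remaining words recursively, setting $\varphi(sa)=\varphi(s)a0\cdots0$ with the required length. ∎

## 3. Schemes and schedules

### The structures

A *scheme* consists of a finite nonempty poset $P$, a finite set $I$, a map $b:I\to P$, and, for each $i\in I$, an up-set $U_i\subseteq\{q:q>b(i)\}$.

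A *structure* for this scheme is a nonempty finite or countable set $X$ with:

- equivalence relations $E_p$ for $p\in P$, such that $E_p\subseteq E_q$ for $p\le q$ and $\bigcap_pE_p$ is equality;
- for each $i\in I$, a linear order $<_i$ on the $E_{b(i)}$-classes within each class of $F_i=\bigcap_{q\in U_i}E_q$.

An empty intersection is $X^2$. We regard $<_i$ as a binary relation on $X$.

**Theorem (Braunfeld–Simon [6]; the construction is due to Braunfeld [5]).** *The finite structures for any scheme form a Fraïssé class. Every countably infinite homogeneous permutation structure is interdefinable with the Fraïssé limit for a scheme in which $b$ is surjective.*

In [6], these limits are called generic $\Lambda$-ultrametric spaces with generic subquotient orders, where $\Lambda$ is a finite distributive lattice. To translate, let $P$ be the set of meet-irreducibles of $\Lambda$ other than the top, and let $E_p$ mean "distance at most $p$". A subquotient order from $E$ to $F$ has $b(i)=E$ and $U_i=\{q\in P:q\ge F\}$.

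Interdefinable homogeneous structures have the same partial isomorphisms. We may therefore fix a scheme and let $M$ be its Fraïssé limit. The proof of Theorem A does not require $b$ to be surjective, so it also applies to the generic $\Lambda$-ultrametric spaces themselves.

We use the following terminology in any structure.

- A *class of sort $p$* is an $E_p$-class, labelled by $p$. We write $x^p$ for the class of sort $p$ containing $x$. If $c$ has sort $p\le q$, then $c^q$ is the class of sort $q$ containing $c$.
- An *$i$-line* is the linearly ordered set of classes of sort $b(i)$ within one $F_i$-class, labelled by $i$.
- The *support* of an $i$-line $L$ is $\{c^q:q\in U_i\}$, for any $c\in L$. Given $i$, the support determines the line.
- A *cut* of a line is a partition of it into a nonempty initial segment and a nonempty final segment, labelled by that line. A cut *splits* a set that meets both of its sides.

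An *open interval* of $L$ is a set $(u,v)$ with $u<v$ in $L\cup\{\pm\infty\}$. A family $(d_q)_{q\in U}$ indexed by an up-set is *coherent* if each $d_q$ is a class of sort $q$ and $d_q\subseteq d_r$ whenever $q\le r$.

**Lemma 2.** *In $M$, the following hold.*

1. *Every coherent family has a common point.*
2. *Let $(d_q)_{q>p}$ be coherent. For each $i$ with $b(i)=p$, let $J_i$ be an open interval of the $i$-line with support $\{d_q:q\in U_i\}$. Then infinitely many classes $c$ of sort $p$ lie in all these $J_i$ and satisfy $c^q=d_q$ for all $q>p$.*

*In particular, every line of $M$ is dense and has no endpoints.*

*Proof.* Given a coherent family $(d_q)_{q\in U}$, take a finite nonempty $B\subseteq M$ meeting each $d_q$. Adjoin a new point $z$, placing it in $d_q$ for $q\in U$ and in new singleton classes for $q\notin U$. Insert the new classes anywhere in their lines. This gives a structure unless $U=P$ and $B$ already contains a common point, in which case part 1 is immediate. Otherwise the extension embeds in $M$ over $B$, proving part 1.

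For part 2, take $U=\{q:q>p\}$. Choose $B$ to meet also the classes that are endpoints of the $J_i$, and any finitely many classes of sort $p$ that we wish to avoid. Insert $z^p$ between the endpoints of each $J_i$. ∎

### Schedules

A *schedule* on a structure $X$ consists of a set of *marked* cuts and a linear order, of type at most $\omega$, on the *events*. The events are all classes and all marked cuts. We require:

- **(S1)** If $c$ has sort $p<q$, then $c^q$ precedes $c$.
- **(S2)** Every class in the support of a line precedes every marked cut of that line.
- **(S3)** Any two distinct classes on a line are separated by a marked cut of that line which precedes both.

Write $X^*$ for $X$ with a schedule. The words *precedes*, *earlier*, *later* and *first*, applied to events, refer to the schedule. For distinct classes $u,v$ on an $i$-line, let $u\wedge_i v$ be the first marked cut of that line separating them. We omit $i$ when the line is clear.

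Let $g$ be a marked cut of $L$. The finitely many earlier marked cuts divide $L$ into convex blocks, and $g$ splits exactly one of these. Call its left and right parts $K_g^-$ and $K_g^+$. For $u<v$ in $L$,
$$u\wedge v=g\quad\Longleftrightarrow\quad u\in K_g^-\text{ and }v\in K_g^+.\tag{1}$$
In particular, every marked cut has the form $u\wedge v$.

An embedding $f:X\to Y$ between structures with schedules is *scheduled* if
$$x^p\mapsto f(x)^p,\qquad u\wedge_i v\mapsto f(u)\wedge_i f(v)$$
is a well-defined, strictly increasing map on events. We denote this map by $f$ too.

A schedule gives a relational expansion. For every two terms of the form $x^p$ or $x^{b(i)}\wedge_i y^{b(i)}$, add a relation saying that both are defined and the first precedes the second. These are finitely many relations of arity at most four. Embeddings of the expansions are exactly the scheduled embeddings.

For finite $A$, let **$D(A)$** be the poset on all classes and all cuts of $A$ generated by these relations:

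- $c^q$ is below $c$ whenever $c$ has sort $p<q$;
- each class in the support of a line is below each cut of that line;
- each cut is below the two classes adjacent to it.

**Lemma 3.**

1. *Every structure has a schedule.*
2. *The schedules on a finite structure $A$ are exactly the linear extensions of $D(A)$.*
3. *Given an embedding $f:X\to Y$ and a schedule on $Y$, there is a schedule on $X$ making $f$ scheduled. It is unique if $X$ is finite.*

*Proof.* (1) List the classes in type at most $\omega$ subject to (S1). Immediately before each class $c$, insert all cuts adjacent to $c$ that have not yet been listed. There are finitely many at each step. Condition (S2) follows from (S1). Any two classes on a line are separated by a cut adjacent to the earlier one, which gives (S3).

(2) Applied to consecutive classes, (S3) says that every cut is marked and precedes both adjacent classes. Conversely, suppose this holds, and let $u<v$. The cut immediately right of $u$ and the cut immediately left of $v$ both separate $u$ from $v$. The earlier of them precedes both classes.

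(3) Identify $X$ with its image. Consider the cuts $u\wedge v$ of $Y$ for which $u$ and $v$ meet $X$. Each induces a cut of $X$. Distinct ones induce distinct cuts: otherwise each would separate the defining pair of the other, so each would precede the other. Mark the induced cuts and order the events as in $Y$. The axioms are inherited, and the inclusion is scheduled. When $X$ is finite, every cut is $u\wedge v$ for its two adjacent classes, so the order is forced. ∎

We call the schedule constructed in part 3 the *pullback* along $f$.

## 4. Every schedule is unavoidable

We need to handle two schedules on $M$ at once, so we state the next result for finitely many.

**Proposition 4.** *Let $M^1,\dots,M^m$ be schedules on $M$, and let $X^*$ be any structure with a schedule. There is an embedding $f:X\to M$ that is scheduled as a map into every $M^s$.*

*Proof.* We process the events of $X^*$ in order. For a class $c$ we choose a class $\hat c$ of $M$ of the same sort. For a marked cut $g$ we choose a marked cut $\hat g^s$ in each $M^s$. We maintain:

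**(i)** In each $M^s$, the images are strictly increasing. Moreover, $(\hat c)^q=\widehat{c^q}$.

A line $L$ of $X$ becomes *active* once its support has been processed. By Lemma 2(1), the images of that support determine a line $\hat L$ of $M$ with the same label $i$. The processed cuts divide $L$ into finitely many convex blocks. We assign an open interval $J_K\subseteq\hat L$ to each block $K$, maintaining:

**(ii)** The intervals are disjoint and ordered like the blocks. If $c\in K$ has been processed, then $\hat c\in J_K$.

**(iii)** If $g$ is the first processed cut separating blocks $K,K'$, then $u\wedge v=\hat g^s$ in $M^s$, for all $u\in J_K$, $v\in J_{K'}$ and all $s$.

When $L$ becomes active, none of its classes or cuts has been processed, by (S1) and (S2). We start with the single block $L$ and put $J_L=\hat L$.

*Processing a class $c$ of sort $p$.* By (S1), the classes $c^q$ for $q>p$ have been processed, and all lines through $c$ are active. By Lemma 2(2), infinitely many classes of sort $p$ lie inside every $\widehat{c^q}$ and belong, on each relevant line, to the interval assigned to the block of $c$. Choose $\hat c$ among them later than all previous images in every $M^s$. This last requirement excludes only finitely many choices.

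*Processing a cut $g$ of $L$.* The line is active by (S2), and $g$ splits a block $K$ into $K_g^-$ and $K_g^+$. By (S3), every processed class is alone in its block. Thus $K$ contains no processed class, and we may shrink $J_K$.

Call a cut of $\hat L$ *old* if, in some $M^s$, it is marked and no later than a previously chosen image. There are finitely many old cuts. Choose an open interval $J\subseteq J_K$ split by none of them, and choose $u_0<v_0$ in $J$.

Let $G$ be the finite set of cuts of $\hat L$ that, in some $M^s$, are marked and no later than $u_0\wedge v_0$. Choose open intervals $J^-,J^+\subseteq J$, split by no member of $G$, with
$$J^-<u_0<v_0<J^+.$$

Fix $s$, and let $u\in J^-$ and $v\in J^+$. In $M^s$, the cut $u_0\wedge v_0$ separates $u$ from $v$, so $u\wedge v\in G$. Whether a member of $G$ separates $u$ from $v$ does not depend on their choice. Hence $u\wedge v$ has a constant value, which we take as $\hat g^s$. This cut splits $J$, so it is later than all previous images.

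Assign $J^\pm$ to $K_g^\pm$. Conditions (i)–(iii) persist, since for every other pair of blocks the first separating cut was processed earlier and the intervals have only shrunk.

*The embedding.* For $x\in X$, the family $(\widehat{x^p})_{p\in P}$ is coherent. Let $f(x)$ be its unique common point. Since $c\mapsto\hat c$ is injective, $f$ preserves and reflects every $E_p$, and in particular is injective.

Once two classes $c<_i c'$ have been processed, they lie in different blocks. Condition (ii) gives $\hat c<_i\hat c'$, and (iii) shows that $\hat c\wedge_i\hat c'$ in $M^s$ is the chosen image of $c\wedge_i c'$. By (i), $f$ is scheduled for every $M^s$. ∎

## 5. Proof of Theorem A

### Coding by words

Let $W$ be the set of binary words, ordered lexicographically with prefixes first. Put $N=I\sqcup P$ and extend $b$ by $b(p)=p$.

We make $H=W^N$ a structure for our scheme. Set $xE_py$ when $x_k=y_k$ for all $k$ with $b(k)\ge p$. Within each $F_i$-class, order the classes of sort $b(i)$ lexicographically by their tuples $(x_k)_{b(k)\ge b(i)}$, reading coordinate $i$ first and the others in a fixed order. Every $\varphi\in\mathcal S_N$ acts coordinatewise as an embedding $H\to H$.

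Given $X^*$, let $\tau(e)$ be the number of events preceding $e$. For a class $c$ on an $i$-line $L$, define a word $w_i(c)$ of length $\tau(c)$ as follows. For each event $e$ preceding $c$, its letter at position $\tau(e)$ is $1$ exactly when

- $e$ belongs to the support of $L$, or
- $e$ is a cut of $L$ and $c\in K_e^+$.

For a class $c$ of sort $p$, let $w_p(c)$ be the all-zero word of length $\tau(c)$. Define
$$\kappa_X(x)=\bigl(w_k(x^{b(k)})\bigr)_{k\in N}.$$

**Lemma 5.**

1. *If $c<_i c'$, then $w_i(c)$ and $w_i(c')$ first differ at $\tau(c\wedge_i c')$, where their letters are $0$ and $1$ respectively.*
2. *If $c,c'$ lie on different $i$-lines, these words first differ at $\tau(d)$, where $d$ is the first class belonging to exactly one of the two supports.*
3. *The map $\kappa_X:X\to H$ is an embedding.*

*Proof.* (1) Put $g=c\wedge c'$. By (S3), both words have length greater than $\tau(g)$. Their support letters agree. If $e$ is an earlier marked cut of the line, neither $e$ nor any cut preceding it separates $c$ from $c'$. So both or neither belong to $K_e^+$. At $\tau(g)$, apply (1).

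(2) Both supports have size $|U_i|$. The one not containing $d$ therefore contains a class later than $d$. By (S1) and (S2), the classes $c,c'$ and all marked cuts of both lines are later than $d$. Up to position $\tau(d)$, the words thus record only their supports.

(3) If $xE_py$, then $x^q=y^q$ for all $q\ge p$, so their codes are $E_p$-related. Conversely, the length of coordinate $p$ determines $x^p$. Part 1 shows that each $<_i$ is preserved. It is also reflected, since it is linear on each line. ∎

**Lemma 6.** *If $f:X^*\to Y^*$ is scheduled, then $\kappa_Yf=\varphi\kappa_X$ for some $\varphi\in\mathcal S_N$.*

*Proof.* List the events of $X^*$ as $e_0,e_1,\dots$, and put $\ell_n=\tau(f(e_n))$. If this sequence is finite, extend it to an infinite increasing one. For each $k\in N$, we apply Lemma 1 to the pairs
$$\bigl(w_k(c),\,w_k(f(c))\bigr),\qquad c\text{ a class of }X\text{ of sort }b(k).$$
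The lengths are as required. For $k\in P$ all letters are zero, so there is nothing more to check.

Let $k=i\in I$, let $c$ lie on the $i$-line $L$, and let $e_n$ precede $c$. We compare the letters at positions $n$ and $\ell_n$.

- If $e_n$ is a class, they agree because $f$ preserves and reflects membership in supports.
- If $e_n$ is a cut of another line, both are zero.
- Otherwise $e_n=u\wedge v$ for some $u<v$ in $L$. By (1), the letter of $w_i(c)$ is $1$ exactly when $u<c$ and $u\wedge c=e_n$. The map $f$ preserves and reflects this condition.

This verifies the first hypothesis of Lemma 1. By Lemma 5, two distinct words $w_i(f(c)),w_i(f(c'))$ first differ at the position of $f(c)\wedge f(c')$, or of a class $f(c)^q$ or $f(c')^q$. Each of these is the image of an event of $X^*$, which verifies the second hypothesis. ∎

### Completing the proof

Let $M^*$ be $M$ with any schedule.

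*Part 1.* Given $g\in\operatorname{Emb}(M,M)$, pull the schedule of $M^*$ back along $g$ and apply Proposition 4. This shows that **every** structure with a schedule has a scheduled embedding into $M^*$ with image in $g(M)$. In particular, $M^*$ has one.

*Part 2.* Extend the given colouring $\chi$ to $\operatorname{Emb}(X,M)$ by giving all remaining embeddings one extra colour. The extension is Borel because $\operatorname{Emb}(X^*,M^*)$ is closed.

Since $H$ is countable and its finite substructures lie in the age of $M$, there is an embedding $j:H\to M$. The map $\varphi\mapsto j\varphi\kappa_X$ is continuous. By Milliken's theorem, there is $\psi\in\mathcal S_N$ such that $\chi(j\psi\varphi\kappa_X)$ has a constant value $\gamma$ for all $\varphi\in\mathcal S_N$.

Put $h_0=j\psi\kappa_M\in\operatorname{Emb}(M,M)$. Lemma 6 gives
$$\chi(h_0f)=\gamma\qquad\text{for all }f\in\operatorname{Emb}(X^*,M^*).\tag{2}$$

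The map $h_0$ need not be scheduled. Let $M'$ be the pullback of $M^*$ along $h_0$. By Proposition 4, some $k:M\to M$ is scheduled both as a map $M^*\to M^*$ and as a map $M^*\to M'$. Then $h=h_0k$ belongs to $\operatorname{Emb}(M^*,M^*)$. For every $f\in\operatorname{Emb}(X^*,M^*)$, applying (2) to $kf$ gives $\chi(hf)=\gamma$.

*Part 3.* Let $A_1^*,\dots,A_t^*$ be all schedules on $A$. By Lemma 3, $t$ is the number of linear extensions of $D(A)$, and the sets $\operatorname{Emb}(A_s^*,M^*)$ partition $\operatorname{Emb}(A,M)$. By the proof of part 1, all $t$ parts occur in every copy of $M$. Hence $T(A,M)\ge t$.

Given a finite colouring of $\operatorname{Emb}(A,M)$, use part 2 to choose $h_1,\dots,h_t\in\operatorname{Emb}(M^*,M^*)$ successively so that
$$h_1\cdots h_s\circ\operatorname{Emb}(A_s^*,M^*)$$
is monochromatic for each $s$. Since all these maps are scheduled, $h_1\cdots h_t\circ\operatorname{Emb}(A,M)$ has at most $t$ colours. ∎

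### Consequences

We first check that Theorem A contains the earlier finite theorems.

**Corollary 7** ([4, 5, 6]). *The age of every countable homogeneous permutation structure is Ramsey.*

*Proof.* A finite homogeneous permutation structure has one point, so consider a scheme with $b$ surjective. For each $p$, fix $i(p)$ with $b(i(p))=p$. By downward induction on $p$, order the classes of sort $p$ lexicographically by $(c^q)_{q>p}$, breaking ties by $<_{i(p)}$. Order the $i$-lines lexicographically by their supports. All embeddings preserve these orders.

Give each finite structure $A$ the following schedule $A^\circ$. Run through $P$ in a fixed order in which larger elements come first. At $p$, run through $b^{-1}(p)$ in a fixed order, listing the cuts line by line and from left to right. Then list the classes of sort $p$ in their order.

For $u<v$ on a line, $u\wedge v$ is now the cut immediately right of $u$. Hence every embedding $A\to B$ is scheduled as a map $A^\circ\to B^\circ$.

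Given a finite colouring of $\operatorname{Emb}(A,M)$, Theorem A makes some $h\circ\operatorname{Emb}(A^\circ,M^*)$ monochromatic. If $g:B^\circ\to M^*$ is scheduled, then $hg(B)$ is a monochromatic copy of $B$. Compactness gives a finite witness. ∎

**Corollary 8.** *Let $M_d$ be the generic structure with $d$ linear orders, and let $A\subseteq M_d$ have $n$ points. Then*
$$T(A,M_d)=\bigl(n+d(n-1)\bigr)!\int_{[0,1]^A}\ \prod_{i=1}^d\ \prod_{\substack{\{u,v\}\text{ consecutive}\\ \text{in }(A,<_i)}}\min(x_u,x_v)\,dx .$$
*For fixed $n$ and $d$, this is maximal exactly when any two orders of $A$ are equal or opposite.*

*Proof.* The scheme has one sort and $d$ orders. Give the $n$ points and $d(n-1)$ cuts independent uniform times in $[0,1]$. The integral is the probability that every cut precedes both adjacent points, which proves the formula.

The $d$ inner products have equal $L^d$-norms, depending only on $n$ and $d$. By Hölder's inequality, the integral is maximal exactly when these functions coincide. Each function determines its set of consecutive pairs: it fails to be smooth at a generic point of $x_u=x_v$ exactly for those pairs. The consecutive pairs determine a finite linear order up to reversal. ∎

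For $d=1$ we recover Devlin's numbers $1,2,16,\dots$. For the generic permutation,
$$T(12)=T(21)=4,\qquad T(123)=T(321)=208,$$
and the other four patterns of length three have degree $200$.

## 6. Proof of Theorem B

### The ten classes are 2-Ramsey

The first five are Ramsey by [4]. The four classes avoiding a single nonmonotone pattern of length three are equivalent under reversing one or both orders. It remains to treat $\mathrm{Sep}$ and $\operatorname{Av}(231)$. We use the standard fact that $\operatorname{Av}(231)$ is exactly the class generated from $1$ by $\oplus$ and $\sigma\mapsto1\ominus\sigma$.

In each case we put two orders on a set $W$ of words. Write $\varepsilon$ for the empty word.

*Separable permutations.* Use the alphabet $\{0,1,2\}$. Let $<_0$ and $<_1$ be the lexicographic orders given by $0<1<2$ and $0<2<1$ respectively, both with prefixes first. The words of length at most $n$ form the separable permutation
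$$S_n=1\oplus S_{n-1}\oplus(S_{n-1}\ominus S_{n-1}),\qquad S_0=1.$$

Every separable permutation has a copy $Z\subseteq W$ whose words have equal length and pairwise first differ in the letters $\{0,1\}$ or $\{1,2\}$. This follows by induction. Pad two such copies $Z,Z'$ with zeros to a common length, and use $0Z\cup1Z'$ for their direct sum and $1Z\cup2Z'$ for their skew sum.

By Lemma 1, each copy of $1$, $12$ or $21$ in $Z$ is the image under a strong embedding of
$$R_1=\{\varepsilon\},\qquad R_{12}=\{0,1\},\qquad R_{21}=\{1,2\},$$
respectively.

*The class $\operatorname{Av}(231)$.* Use binary words. Both orders are lexicographic, with prefixes first in $<_0$ and last in $<_1$. The words of length at most $n$ form
$$S_n=1\ominus(S_{n-1}\oplus S_{n-1})\in\operatorname{Av}(231),\qquad S_0=1.$$

Every member of the class has a copy $Z$ in which $u<_0v$ implies $|u|<|v|$ and $v(|u|)=0$. Inductively, let $Z,Z'$ be such copies of $\sigma,\sigma'$. Use $\{\varepsilon\}\cup0Z$ for $1\ominus\sigma$. Use $0Z\cup10^mZ'$ for $\sigma\oplus\sigma'$, where $10^m$ is a one followed by $m$ zeros and $m$ exceeds every length in $Z$.

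By Lemma 1, each copy of $1$, $12$ or $21$ in $Z$ is the image under a strong embedding of
$$R_1=\{\varepsilon\},\qquad R_{12}=\{0,10\},\qquad R_{21}=\{\varepsilon,0\},$$
respectively.

In either case, let $\chi$ be a finite colouring of the copies in $W$ of $\pi\in\{1,12,21\}$. Strong embeddings preserve both orders. Apply Milliken's theorem to $\varphi\mapsto\chi(\varphi(R_\pi))$. For the resulting $\psi$, all copies of $\pi$ in $\psi(Z)$ have one colour. By compactness, for each number of colours some $S_n$ is a finite Ramsey witness.

Unions of 2-Ramsey classes are clearly 2-Ramsey. We now prove that there are no other examples.

### A proper 2-Ramsey class is separable

A permutation class is *proper* if it omits some permutation.

**Theorem (Bonnet, Bourneuf, Geniet and Thomassé [3, Theorem 1.1]).** *For every proper permutation class there is $k$ such that each member is a product of at most $k$ separable permutations.*

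Equivalently, each member $(X,<_0,<_1)$ carries linear orders $L_0,\dots,L_k$, with $L_0={<_0}$ and $L_k={<_1}$, such that every $(X,L_{j-1},L_j)$ is separable. A Ramsey hypothesis forces such factorisations to shorten.

Say that $\pi$ has *Ramsey degree at most $s$* in $\mathcal C$ if, for all $\sigma\in\mathcal C$ and all $r$, there is $\rho\in\mathcal C$ such that every $r$-colouring of the copies of $\pi$ in $\rho$ takes at most $s$ values within some copy of $\sigma$.

**Proposition 9.** *Let $s,t\ge1$. Suppose that $12$ and $21$ have Ramsey degrees at most $s$ and $t$ in a proper class $\mathcal C$. Then every member of $\mathcal C$ is a product of at most $2^{s+t-1}-1$ separable permutations. In particular, every proper 2-Ramsey class is contained in $\mathrm{Sep}$.*

*Proof.* Take $k$ from the factorisation theorem, and let $\sigma\in\mathcal C$. Applying the two degree bounds in succession gives $\rho\in\mathcal C$ such that every $2^{k+1}$-colouring of its pairs takes at most $s+t$ values on some copy of $\sigma$.

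Choose orders $L_0,\dots,L_k$ on $\rho$ as above. Colour a pair $x<_0y$ by the set
$$\{j:x\mathrel{L_j}y\}.$$
Pass to a copy of $\sigma$ whose set $\Gamma$ of colours has size at most $s+t$.

On this copy, $L_j$ is determined by the subset $\{\gamma\in\Gamma:j\in\gamma\}$ of $\Gamma$, and complementary subsets determine opposite orders. Up to reversal, the restrictions of the $L_j$ therefore give at most $2^{s+t-1}$ orders.

Form a graph on these orders up to reversal, joining two if together they form a separable permutation. This is well defined because reversing either order preserves separability. The sequence $L_0,\dots,L_k$ connects $<_0$ to $<_1$ in this graph. A shortest path has at most $2^{s+t-1}-1$ edges and gives the required factorisation. If it has no edges, then $\sigma$ is monotone and is itself separable. ∎

### The separable case

Let $\mathcal C\ne\{1\}$ be a proper 2-Ramsey class with joint embedding. By Proposition 9, $\mathcal C\subseteq\mathrm{Sep}$.

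Nešetřil's argument [18] shows that $\mathcal C$ has amalgamation over every pattern $\pi$ with at most two points. Take $\sigma,\sigma'\in\mathcal C$, each with a distinguished copy of $\pi$. Choose $\beta\in\mathcal C$ containing both, and $\rho\in\mathcal C$ with $\rho\to(\beta)^\pi_2$. Colour a copy of $\pi$ red if it is the distinguished copy in some copy of $\sigma$, and blue otherwise. A monochromatic copy of $\beta$ is red. The distinguished copy of $\pi$ in its $\sigma'$ therefore also extends to $\sigma$, giving the amalgam.

If $12\in\mathcal C$, amalgamation over single points gives all increasing permutations. Similarly, $21\in\mathcal C$ gives all decreasing permutations. So if just one of these patterns occurs, $\mathcal C$ is $\operatorname{Av}(21)$ or $\operatorname{Av}(12)$.

Suppose both occur. There are four ways to identify a point of $12$ with a point of $21$. Amalgamating in these ways shows that $\mathcal C$ meets each of
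$$\{213,231\},\qquad\{213,312\},\qquad\{132,231\},\qquad\{132,312\}.$$
Hence $\mathcal C$ contains both $132$ and $213$, or both $231$ and $312$. Reversing $<_1$ exchanges these alternatives and preserves the list in Theorem B. We may thus assume that $132,213\in\mathcal C$.

For $\sigma\in\mathcal C$, the highest and rightmost points either coincide or form $21$. Amalgamate over these points with the first point of $12$, or with the first two points of $213$, respectively. The additional point lies above and to the right of all of $\sigma$, so $\sigma\oplus1\in\mathcal C$.

Symmetrically, $132\in\mathcal C$ gives $1\oplus\sigma'\in\mathcal C$ for every $\sigma'\in\mathcal C$. Amalgamating over the added point gives $\sigma\oplus1\oplus\sigma'$. Thus $\mathcal C$ is closed under $\oplus$.

The same argument at the other two corners shows that $312\in\mathcal C$ gives closure under $\sigma\mapsto1\ominus\sigma$, and $231\in\mathcal C$ gives closure under $\sigma\mapsto\sigma\ominus1$. If both patterns belong to $\mathcal C$, it is closed under $\ominus$. There are four cases.

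- **Neither $231$ nor $312$ belongs to $\mathcal C$.** The class contains all direct sums of decreasing permutations, so it equals $\operatorname{Av}(231,312)$.
- **Only $312$ belongs.** The class avoids $231$ and is closed under the operations generating $\operatorname{Av}(231)$, so it equals $\operatorname{Av}(231)$.
- **Only $231$ belongs.** Symmetrically, it equals $\operatorname{Av}(312)$.
- **Both belong.** The class contains $\mathrm{Sep}$, so it equals $\mathrm{Sep}$.

Each of the ten classes is closed under $\oplus$ or $\ominus$ and therefore has joint embedding. This proves the first assertion of Theorem B.

### Removing joint embedding

Let $\mathcal C$ be any 2-Ramsey class and let $\sigma_0\in\mathcal C$. Treating the patterns one at a time, choose $\sigma_{n+1}\in\mathcal C$ recursively so that
$$\sigma_{n+1}\to(\sigma_n)^\pi_{n+2}\qquad\text{for every }\pi\in\mathcal C\text{ with }|\pi|\le2.$$
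The hereditary closure of this chain is a 2-Ramsey subclass with joint embedding that contains $\sigma_0$. It is therefore $\{1\}$ or one of the ten classes. Since $\sigma_0$ was arbitrary, $\mathcal C$ is a union of such classes. ∎

The argument inside $\mathrm{Sep}$ uses only amalgamation over at most two points, whereas Proposition 9 uses colourings. We do not settle whether a proper class containing a nonseparable permutation can have that weaker amalgamation property.
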